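\documentclass{article}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hdim}{\dim_{\mathcal{H}}}
\newcommand{\fdim}{\dim_{\mathrm{F}}}
\newcommand{\mdim}{\dim_{\mathrm{FM}}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\KC}{\mathsf{K}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{A point-to-set principle for the Fourier dimension}
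\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define the effective Fourier dimension of a point and prove a point-to-set principle: for every analytic $E\subset\R^d$, the Fourier dimension of $E+\Q^d$ is the minimum, over all oracles, of the supremum of the dimensions of the points of $E$. Our main tool is a description of Fourier decay in terms of digits in slowly growing bases. It also yields a computable space-filling curve that multiplies the Fourier dimension of every point by $d$. For $d=2$ the curve doubles the Fourier dimension of every measure and every set, while for $d\ge3$ no Borel bijection has the analogous property for measures. We then show that Fourier dimension, unlike Hausdorff dimension, can always be extracted, so that every Turing invariant set has Fourier dimension $0$ or $d$. Finally, we remove the restriction on the thresholds in the higher-dimensional completeness theorem of Marcone and Valenti.
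\end{abstract}

{\renewcommand\thefootnote{}\footnotetext{2020 \textit{Mathematics Subject Classification}: Primary: 03D32; Secondary: 03D78, 28A78, 42A38, 43A25.}}

\tableofcontents

\section{Introduction}

The point-to-set principle of Lutz and Lutz \cite{LL} recovers the Hausdorff dimension of a set from its individual points:
\[ \hdim(E)=\min_{Z\subset\N}\ \sup_{y\in E}\ \dim^Z(y), \]
where $\dim^Z(y)$ is the effective Hausdorff dimension of $y$ relative to the oracle $Z$. The Fourier dimension $\fdim(E)$ records instead the best polynomial decay of the Fourier transform of a probability measure on $E$. It never exceeds $\hdim(E)$, and $E$ is called a \emph{Salem set} when the two agree.

Marcone and Valenti \cite{MVSalem,MV} determined the descriptive complexity of these notions for closed sets. They present \cite{MV} as a step towards a recursion-theoretic understanding of the Fourier dimension, and observe that a point-to-set principle cannot hold for it in general. Indeed, a quantity given by such a formula is countably stable. The Fourier dimension is not: countably many compact sets of Fourier dimension $0$ can cover almost all of $[0,1]$ \cite[Ex.\ 7]{EPS}.

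We show that, among analytic sets, this obstruction disappears once the set is closed under rational translations. We attach to every $y\in\R^d$ and every oracle $Z$ a number $\fdim^Z(y)$, which can be expressed by Kolmogorov complexity, and prove that for every analytic $E\subset\R^d$
\[ \fdim(E+\Q^d)=\min_{Z\subset\N}\ \sup_{y\in E}\ \fdim^Z(y). \]
Thus the Fourier dimension itself satisfies the principle on all analytic sets invariant under rational translations. Such sets are common in Diophantine approximation, in the theory of normal numbers and in computability theory. For a general analytic $E$, both sides equal the modified Fourier dimension of Ekstr\"om, Persson and Schmeling \cite{EPS}.

The pointwise dimension has two properties that one might not expect. The first concerns the ambient space, to which the Fourier dimension is known to be very sensitive. We prove that Peano's space-filling curve \cite{Peano}, written in the bases $3,9,27,\dots$, multiplies the Fourier dimension of every point by exactly $d$. In the plane it doubles the Fourier dimension of every measure and every set, so that $E$ is Salem if and only if its image is. This is a deterministic counterpart of Kahane's theorem on Brownian images \cite{Kahane}, valid for all sets at once. For measures, $d=2$ is the last dimension in which such a correspondence exists. In every dimension we obtain a computable operator turning compact Salem subsets of the line into compact Salem subsets of $\R^d$. The completeness results of \cite{MV} in $\R^d$ were confined to thresholds at least $d-1$, for lack of an effective version of the construction of Fraser and Hambrook \cite{FH}. Our operator extends them to the whole range.

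The second property concerns computation. Miller \cite{Miller} built a real of effective Hausdorff dimension $1/2$ that computes no real of larger dimension. Greenberg and Miller \cite{GM} built a real of dimension $1$ that computes no Martin-L\"of random real. We prove that every point of positive Fourier dimension computes a Martin-L\"of random real, and is Turing equivalent to a point of full Fourier dimension.

Several ideas come from earlier work. Our definition is modelled on Reimann's description of effective Hausdorff dimension by randomness for Frostman measures \cite{Reimann}, and on Levin's tests for classes of measures \cite{Levin}. The capacity argument in Section~\ref{sec:pts} adapts Vovk's theorem on prequential probability \cite{Vovk} and the game-theoretic zero-one law of \cite{SVT}. Expanding an exponential in the characters of a digit group goes back to Korobov. It was recently used by Lai, Shi and Xie \cite{LSX} to build particular deterministic Salem sets in $\R^d$, and Lemma~\ref{lem:kernel}(a) is an estimate of this kind. That cubical grids obstruct Fourier dimension above $2$ is known from random constructions \cite{SS} and also appears in \cite{LSX}. What we need here is a comparison in both directions, for arbitrary measures, that survives above this threshold.

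\smallskip
After fixing notation (Section~\ref{sec:background}), we prove this comparison in Section~\ref{sec:digits} and define the dimension of a point in Section~\ref{sec:points}. Sections~\ref{sec:pts}, \ref{sec:peano} and \ref{sec:extraction} contain the main results, which compare with the Hausdorff case as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & Hausdorff & Fourier & \\
\hline
point-to-set principle & all sets & analytic $\Q^d$-invariant sets & Thm.~\ref{thm:pts}\\
effect of the Peano curve & factor $d$ & factor $d$ & Thm.~\ref{thm:peano}\\
extraction of full dimension & can fail & always possible & Thm.~\ref{thm:extract}\\
\hline
\end{tabular}
\end{center}
Section~\ref{sec:complexity} applies them to the complexity of closed sets.

\section{Background}\label{sec:background}

We write $e(t):=e^{2\pi i t}$, use the maximum norm on $\R^d$, and put $\ang{m}:=\max\{1,|m|\}$. Measures are finite, positive and Borel unless stated otherwise. A measure is \emph{carried by} $E$ if it gives full measure to a $\sigma$-compact subset of $E$. Decay exponents $\sigma,\tau$ are always positive, and $\sup\emptyset:=0$. For effectively open sets, Martin-L\"of randomness and prefix-free complexity $\KC$ we refer to \cite{DH}.

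\subsection{Fourier dimension}

For a nonzero measure $\mu$ on $\R^d$ let $\wh\mu(\xi):=\int e(-\xi\cdot y)\,d\mu(y)$ and
\[ \fdim(\mu):=\sup\{2\sigma\le d : \wh\mu(\xi)=O(|\xi|^{-\sigma})\}. \]
The \emph{Fourier dimension} $\fdim(E)$ is the supremum of $\fdim(\mu)$ over the probability measures carried by $E$. The \emph{modified Fourier dimension} $\mdim(E)$ is the supremum over those that give positive measure to a compact subset of $E$. These are the conventions of \cite{EPS}. Requiring instead that $\spt\mu\subset E$ gives the compact Fourier dimension, which agrees with $\fdim$ on closed sets but not in general.

For a signed measure $\lambda$ on $\T^d=\R^d/\Z^d$ we put
\[ |\lambda|_\sigma:=\sup_{m\in\Z^d}|\wh\lambda(m)|\ang m^\sigma . \]
We use two standard facts.
\begin{itemize}
\item[(F1)] Multiplication by a smooth compactly supported function preserves decay of order $\sigma\le d/2$, on $\R^d$ and on $\T^d$. It also turns a periodic measure with $|\lambda|_\sigma<\infty$ into a measure on $\R^d$ with decay of order $\sigma$. (Convolve with the transform of the function, as in \cite[Lem.\ 1]{EPS}.) Hence, for analytic $E$, both $\mdim(E)$ and $\fdim(E+\Q^d)$ can be computed on the torus.
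\item[(F2)] A measure $\lambda$ gives the $r$-neighbourhood of a hyperplane $\{y_i=c\}$ mass at most $C|\lambda|_\sigma r^{\min\{\sigma,1/2\}}$. (Integrate a Fej\'er kernel in $y_i$.)
\end{itemize}

\subsection{Digit groups}

Fix integers $d,q\ge1$. Let $b_j:=3^{\lceil j/q\rceil}$, $N_0:=1$ and $N_n:=b_1\cdots b_n$. We write $N_n^{o(1)}$ for a quantity that, for every $\varepsilon>0$, is at most $C_\varepsilon N_n^\varepsilon$, uniformly in all measures, characters and frequencies involved. Since $\log N_n$ is comparable to $n^2$, both $N_{n+1}/N_n$ and $(Cn)^{Cn}$ are $N_n^{o(1)}$.

Identifying $\Z/b_j$ with $\{0,\dots,b_j-1\}$, define
\[ G=G_{d,q}:=\prod_{j\ge1}(\Z/b_j)^d,\qquad \pi(x):=\sum_{j\ge1}\frac{x_j}{N_j}\in[0,1]^d . \]
When convenient we read $\pi(x)$ modulo $\Z^d$. A string $w$ of $n$ digits determines a cylinder $[w]$ of \emph{level} $n$, which $\pi$ maps onto a cube of side $1/N_n$. The \emph{grid} is the set of points with a triadic rational coordinate. Every point off the grid has a unique digit sequence, and is Turing equivalent to it. The map $\pi$ sends Haar measure to Lebesgue measure. By (F2), a measure with $|\lambda|_\sigma<\infty$ vanishes on the grid, and we regard it also as a measure on $G$.

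The characters of $G$ are $\chi_a(x):=e(\sum_j a_j\cdot x_j/b_j)$, where $a\in G$ has finitely many nonzero digits. The \emph{level} $\ell(a)$ is the last $j$ with $a_j\ne0$, and $\ell(0):=0$. For a signed measure $\mu$ on $G$ put
\[ \wh\mu(a):=\int\overline{\chi_a}\,d\mu,\qquad \|\mu\|_\sigma:=\sup_a|\wh\mu(a)|N_{\ell(a)}^\sigma,\qquad \Av_n\mu:=\sum_{\ell(a)\le n}\wh\mu(a)\chi_a . \]
The function $\Av_n\mu$ equals $N_n^d\mu[w]$ on each cylinder $[w]$ of level $n$. We identify functions with measures through Haar measure, so that $\Av_n\mu\to\mu$ weakly.

\section{Fourier decay and digit expansions}\label{sec:digits}

In this section we compare $|\cdot|_\sigma$ and $\|\cdot\|_\sigma$. The two systems of characters are related by the kernel
\[ A(\xi,a):=\int_G e(\xi\cdot\pi(x))\overline{\chi_a(x)}\,dx\qquad(\xi\in\R^d). \]

\begin{lemma}\label{lem:kernel}
The following estimates hold, with $m$ ranging over $\Z^d$.
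\begin{itemize}
\item[(a)] $\sum_{\ell(a)\le n}|A(\xi,a)|\le N_n^{o(1)}\min\{1,N_n/|\xi|\}$.
\item[(b)] If $\ell(a)\le n$ and $\sigma>0$, then $\sum_m|A(m,a)|(1+|m|/N_n)^{-\sigma}\le N_n^{o(1)}$.
\item[(c)] If $\ell(a)=n>k\ge0$, then $\sum_{|m|\le N_k}|A(m,a)|\le N_n^{o(1)}N_k/N_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S_j(t):=b_j^{-1}\sum_{0\le v<b_j}e(vt)$ and $c(t):=\int_0^1e(tv)\,dv$. Both are bounded by $1$, and $|c(t)|\le1/|t|$. Summing the geometric series gives
\begin{equation}\label{eq:dirichlet}
\sum_{0\le v<b_j}|S_j(t+v/b_j)|\le C\log b_j\le Cj\qquad(t\in\R).
\end{equation}
The digits are independent under Haar measure. Hence, for $\ell(a)\le n$,
\[ A(\xi,a)=\prod_{i=1}^d\Big(c(\xi_i/N_n)\prod_{j\le n}S_j(\xi_i/N_j-a_{j,i}/b_j)\Big), \]
and (a) follows from \eqref{eq:dirichlet}.

For an integer $t$, the product $\prod_{j\le n}|S_j(t/N_j-a_{j,i}/b_j)|$ has period $N_n$. Replacing $t$ by $t+vN_{n-1}$ changes only its last factor, whose argument moves by $v/b_n$. By \eqref{eq:dirichlet} and induction, its sum over a period is at most $(Cn)^n$. For $r\in\Z^d$, the box $N_n(r+[0,1)^d)$ therefore contributes at most $N_n^{o(1)}(1+|r|)^{-\sigma}\prod_i(1+|r_i|)^{-1}$ to the sum in (b). This is summable over $r$.

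For (c), choose $i$ with $a_{n,i}\ne0$. Since $S_n(-a_{n,i}/b_n)=0$ and $|S_n'|\le2\pi b_n$, the corresponding factor is at most $2\pi b_nN_k/N_n$. The product of the factors with $j\le k$, summed over $|m|\le N_k$, is $N_n^{o(1)}$ as above.
\end{proof}

If $\lambda$ is a measure with $|\lambda|_\sigma<\infty$, then
\begin{equation}\label{eq:parseval}
\wh\lambda(a)=\sum_m\wh\lambda(m)A(m,a).
\end{equation}
Indeed, the series converges absolutely by (b), and the Fej\'er means of $\overline{\chi_a}$ converge boundedly off the grid.

\begin{proposition}\label{prop:low}
Let $d\le2$. For every nonzero measure $\mu$ on $G$,
\[ \fdim(\pi_*\mu)=\sup\{2\sigma\le d:\|\mu\|_\sigma<\infty\}. \]
\end{proposition}
\begin{proof}
Let $\tau<\sigma\le d/2\le1$. If $\|\mu\|_\sigma<\infty$, then $\wh{\pi_*\mu}(\xi)=\sum_a\wh\mu(a)\overline{A(\xi,a)}$, because $\Av_n\mu\to\mu$. By Lemma~\ref{lem:kernel}(a) this is at most
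\[ \sum_nN_n^{-\sigma+o(1)}\min\{1,N_n/|\xi|\}\le|\xi|^{-\tau}\sum_nN_n^{\tau-\sigma+o(1)}=O(|\xi|^{-\tau}). \]
Conversely, let $|\pi_*\mu|_\sigma<\infty$ and $\ell(a)=n\ge1$, and use \eqref{eq:parseval}. If $|m|>N_{n-1}$, then $|m|\ge N_{n-1}(1+|m|/N_n)/2$, so these frequencies contribute $N_n^{-\sigma+o(1)}$ by (b). The others split into the $n$ ranges $|m|\le1$ and $N_{k-1}<|m|\le N_k$ with $1\le k<n$. By (c), the $k$-th range contributes at most $N_k^{1-\sigma}N_n^{-1+o(1)}\le N_n^{-\sigma+o(1)}$. Thus $\|\mu\|_\tau<\infty$.
\end{proof}

Above the exponent $1$ the faces of the cubes interfere, and a measure may decay much faster in one system than in the other. The next two propositions show that this can be repaired by adding mass.

\begin{proposition}\label{prop:toG}
Let $\tau<\sigma\le d/2$. For every measure $\lambda$ on $\T^d$ with $|\lambda|_\sigma<\infty$ there is a measure $\mu\ge\lambda$ on $G$ with $\|\mu\|_\tau\le C|\lambda|_\sigma$.
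\end{proposition}
\begin{proof}
Fix a real Schwartz function $\psi$ with $0\le\wh\psi\le1$ and $\wh\psi=1$ on $[-1,1]^d$. Let $\Psi$ be the probability density proportional to $(1+|y|)^{-d-1}$. For $j\ge0$ put
\[ L_j:=N_j/(j+1)^2,\qquad \psi_j(y):=L_j^d\psi(L_jy),\qquad \Psi_j(y):=L_j^d\Psi(L_jy),\qquad D_j:=\Av_{j+1}-\Av_j . \]
We have $|\nabla\psi(y+h)|\le C\Psi(y)$ for $|h|\le1$. Hence, on a cube of level $j$, the oscillation of $\lambda*\psi_j$ is at most $CL_j/N_j$ times the minimum of $\lambda*\Psi_j$. With $\varepsilon_j:=C(j+1)^{-2}$ this gives
\begin{equation}\label{eq:osc}
|D_j(\lambda*\psi_j)|\le\varepsilon_j\Av_j(\lambda*\Psi_j).
\end{equation}
For $J\in\N\cup\{\infty\}$, with $\Av_\infty\lambda:=\lambda$, define the signed measure
\[ T_J\lambda:=\Av_J\lambda-\sum_{j<J}D_j(\lambda*\psi_j). \]
By \eqref{eq:osc} its total variation is at most $C\lambda(\T^d)$.

Its coefficient at level $0$ is $\lambda(\T^d)$, and its coefficients above level $J$ vanish. If $1\le\ell(a)=n\le J$, then by \eqref{eq:parseval} the coefficient at $a$ is
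\[ \sum_m\wh\lambda(m)\big(1-\wh\psi(m/L_{n-1})\big)A(m,a). \]
Only $|m|>L_{n-1}$ contribute, and for these $\ang m\ge L_{n-1}(1+|m|/N_n)/2$. Lemma~\ref{lem:kernel}(b) bounds the sum by $|\lambda|_\sigma N_n^{-\sigma+o(1)}$. Therefore $\|T_J\lambda\|_\tau\le C|\lambda|_\sigma$, uniformly in $J$.

By \eqref{eq:osc} again,
\begin{equation}\label{eq:recursion}
\Av_J\lambda\le T_J\lambda+\sum_{j<J}\varepsilon_j\Av_j(\lambda*\Psi_j).
\end{equation}
Apply \eqref{eq:recursion} with $J=\infty$, and then repeatedly to each term of the sum. The index decreases at every step, so each branch terminates. We obtain
\[ \lambda\le\mu:=\sum_{S\subset\N\text{ finite}}\varepsilon_S\,T_{\min S}(\lambda*\Psi_S). \]
Here $\varepsilon_S:=\prod_{j\in S}\varepsilon_j$, the measure $\Psi_S$ is the convolution of the $\Psi_j$ with $j\in S$, and $\min\emptyset:=\infty$. Since $\sum_S\varepsilon_S=\prod_j(1+\varepsilon_j)<\infty$ and $|\lambda*\Psi_S|_\sigma\le|\lambda|_\sigma$, the series converges in total variation and $\|\mu\|_\tau\le C|\lambda|_\sigma$.
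\end{proof}

For the opposite direction put $\delta_j:=j^{-2}$. Let $B_J$ be the closed set of $x\in G$ such that, for every $j\ge J$, each coordinate of $x_{j+1}/b_{j+1}$ lies in $[\delta_j,\,1-\delta_j-1/b_{j+1}]$. Let $H\subset G$ consist of the sequences all of whose entries are $-1$, $0$ or $1$.

\begin{proposition}\label{prop:toT}
Let $\tau<\sigma\le d/2$. For every measure $\mu$ on $G$ with $\|\mu\|_\sigma<\infty$ there is a measure $\lambda$ on $\T^d$, supported in $\pi(\spt\mu+H)$, such that $|\lambda|_\tau\le C\|\mu\|_\sigma$ and, for every $J\ge1$,
\[ \lambda\ge2^{-dJ}\pi_*(\mu|_{B_J}),\qquad \mu(G\setminus B_J)\le C\|\mu\|_\sigma/J . \]
In particular, $\pi_*\mu\ll\lambda$.
\end{proposition}
\begin{proof}
The law of the digit $x_{j+1}$ under $\mu$ has density at most $\|\mu\|_\sigma(1+b_{j+1}^dN_{j+1}^{-\sigma})\le C\|\mu\|_\sigma$. Summing over $j\ge J$ gives the bound on $\mu(G\setminus B_J)$.

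To construct $\lambda$ we read the digits of $y\in\T^d$ with a small random error. Let $u_1,u_2,\dots$ be independent random vectors with a common density $\rho$, which is a product of even smooth densities supported in $[-1/2,1/2]$. Put
\[ \tilde x_j(y):=\lfloor N_jy+\delta_ju_j\rfloor\bmod b_j,\qquad \tilde\chi_a(y):=\mathbb{E}\,\chi_a(\tilde x(y)), \]
\[ \lambda_n(y):=\mathbb{E}\,(\Av_n\mu)(\tilde x(y))=\sum_{\ell(a)\le n}\wh\mu(a)\tilde\chi_a(y)\ \ge0 . \]

The $b_j$-periodic function $t\mapsto e(a_j\cdot\lfloor t\rfloor/b_j)$ has frequencies $k/b_j$ with $k\equiv a_j\pmod{b_j}$, and coefficients of modulus at most $1$. Averaging over $u_j$ multiplies them by $\wh\rho(\delta_jk/b_j)$. Substituting $t=N_jy$ and multiplying over $j$, we get
\[ \sum_{\ell(a)\le n}|\wh{\tilde\chi_a}(m)|\le\sum_{\substack{k_1,\dots,k_n\in\Z^d\\ \sum_jk_jN_{j-1}=m}}\ \prod_{j\le n}|\wh\rho(\delta_jk_j/b_j)| . \]
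In this sum $1+|m|/N_n\le\prod_j(1+|k_j|/b_j)$, and the class of $k_j$ modulo $b_j$ is determined by $m,k_1,\dots,k_{j-1}$. The sum of $|\wh\rho(\delta_jk/b_j)|(1+|k|/b_j)^d$ over any one class is at most $C\delta_j^{-2d-1}$. Hence
\[ \sum_{\ell(a)\le n}|\wh{\tilde\chi_a}(m)|\le N_n^{o(1)}(1+|m|/N_n)^{-d}\le N_n^{\tau+o(1)}\ang m^{-\tau}. \]
It follows that $\sum_a|\wh\mu(a)\wh{\tilde\chi_a}(m)|\le C\|\mu\|_\sigma\ang m^{-\tau}$. So $\lambda_n$ converges weakly to a measure $\lambda$ with $|\lambda|_\tau\le C\|\mu\|_\sigma$.

Let $y=\pi(x)$ be off the grid. Always $\tilde x_j(y)-x_j\in\{-1,0,1\}^d$. Thus $\lambda_n(y)>0$ forces $y$ to lie within $1/N_n$ of $\pi(\spt\mu+H)$, which proves the claim on the support.

Moreover, $\tilde x_j(y)=x_j$ with probability at least $2^{-d}$, since this happens whenever each coordinate of $u_j$ points towards the centre of the unit cube containing $N_jy$. If $[x\rs n]$ meets $B_J$, then $\tilde x_j(y)=x_j$ surely for $J\le j<n$. Therefore $\lambda_n\ge2^{-dJ}\Av_n(\mu|_{B_J})$, and we let $n\to\infty$.
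\end{proof}

\section{The effective Fourier dimension of a point}\label{sec:points}

For Borel sets $U\subset\T^d$ and $V\subset G$ define
\[ \capa_\sigma(U):=\sup\{\lambda(U):|\lambda|_\sigma\le1\},\qquad \capa_\sigma(V):=\sup\{\mu(V):\|\mu\|_\sigma\le1\}, \]
where the suprema range over positive measures.

\begin{definition}
A \emph{$\sigma$-test} relative to $Z\subset\N$ is a uniformly $\Sigma^{0,Z}_1$ sequence $(U_k)$ of open subsets of $\T^d$ with $\capa_\sigma(U_k)\le2^{-k}$. A point \emph{passes} the test if it is not in $\bigcap_kU_k$. The \emph{effective Fourier dimension} of $y\in\R^d$ relative to $Z$ is
\[ \fdim^Z(y):=\sup\{2\sigma\le d: y\bmod\Z^d\text{ passes every $\sigma$-test relative to }Z\}. \]
Tests on $G$, and $\fdim^Z(x)$ for $x\in G$, are defined in the same way.
\end{definition}

A $\tau$-test is a $\sigma$-test for every $\sigma>\tau$. By (F2), points of the grid have dimension $0$. We also record how tests pull back. Suppose that $\Phi$ is a computable map between digit groups and $\|\Phi_*\mu\|_\tau\le C\|\mu\|_\sigma$ for all $\mu$. Then the preimage of a $\tau$-test is a $\sigma$-test, after a shift of the index.

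\begin{proposition}\label{prop:digits}
For every $x\in G$ and every $Z$, $\fdim^Z(\pi(x))=\fdim^Z(x)$.
\end{proposition}
\begin{proof}
Let $\tau<\sigma\le d/2$. Propositions~\ref{prop:toG} and \ref{prop:toT} give, for Borel $U\subset\T^d$ and every $J$,
\[ \capa_\sigma(U)\le C\capa_\tau(\pi^{-1}U),\qquad \capa_\sigma(\pi^{-1}U)\le C\big(2^{dJ}\capa_\tau(U)+1/J\big). \]
If $\pi(x)$ fails a $\tau$-test $(U_k)$, then by the second inequality a computable subsequence of $(\pi^{-1}U_k)$ is a $\sigma$-test, and $x$ fails it. Hence $\fdim^Z(x)\le\fdim^Z(\pi(x))$.

For the converse we may assume that $\pi(x)$ is off the grid. Suppose $x$ fails a $\tau$-test $(V_k)$. Let $U_k$ be the union of the open cubes corresponding to the cylinders enumerated into $V_k$. Then $\pi(x)\in U_k$ and $\pi^{-1}U_k\subset V_k$. By the first inequality, a shift of $(U_k)$ is a $\sigma$-test.
\end{proof}

It is convenient to have a discrete family of measures. For $\sigma\le d/2$, let $M_\sigma$ be the set of probability measures $\mu$ on $G$ such that $\|\mu\|_\sigma\le1$ and every cylinder of level $n$ has mass a positive integer multiple of $N_n^{-4d}$. Write $\mu\rs n$ for the list of these masses at level $n$. Then $M_\sigma$ is the compact space of paths through the finitely branching tree of all $\mu\rs n$. If $\sigma$ is rational, this tree is computable and has computably bounded branching.

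\begin{lemma}\label{lem:round}
If $\nu$ is a measure with $\|\nu\|_\sigma\le1$, then $\nu\le4\mu$ for some $\mu\in M_\sigma$.
\end{lemma}
\begin{proof}
Add a multiple of Haar measure to $\nu/4$ to obtain a probability measure. This multiple is at least $3/4$. For $n=1,2,\dots$ in turn, round the masses of level $n$ up or down to multiples of $N_n^{-4d}$, preserving the masses of level $n-1$. This amounts to adding a density bounded by $N_n^{-3d}$ whose characters all have level $n$. The sum of these densities is bounded by $1/4$, so the resulting measure $\mu$ dominates $\nu/4$ and charges every cylinder. Its coefficients of level $n\ge1$ are at most $N_n^{-\sigma}/4+N_n^{-3d}\le N_n^{-\sigma}$.
\end{proof}

We can now express the dimension by Kolmogorov complexity, following Levin's argument \cite{Levin}.

\begin{proposition}
Let $\sigma\le d/2$ be rational. A point $x\in G$ passes every $\sigma$-test relative to $Z$ if and only if there are $\mu\in M_\sigma$ and $c$ such that
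\[ \KC^{Z,\mu}(x\rs n)\ge-\log_2\mu[x\rs n]-c\qquad\text{for all }n. \]
Moreover, $\fdim^Z(y)\le\dim^Z(y)$ for all $y\in\R^d$.
\end{proposition}
\begin{proof}
By the Levin--Schnorr theorem, the inequality says that $x$ is Martin-L\"of random for $\mu$ relative to $Z\oplus\mu$. Every $\sigma$-test is a Martin-L\"of test for $\mu$, so such an $x$ passes it.

Conversely, let $U_k^\mu$ be the union of the $[w]$ with $\KC^{Z,\mu}(w)<-\log_2\mu[w]-k$. Kraft's inequality gives $\mu(U_k^\mu)\le2^{-k}$. By K\"onig's lemma, the sets $U_k:=\bigcap_{\mu\in M_\sigma}U^\mu_{k+2}$ are uniformly $\Sigma^{0,Z}_1$. By Lemma~\ref{lem:round} they form a $\sigma$-test, and $x$ fails it if no $\mu$ and $c$ exist.

For the last claim, let $V$ be a union of $R$ cylinders of level $n$ and let $\|\mu\|_\sigma\le1$. By Cauchy--Schwarz and Parseval,
\[ \mu(V)^2\le RN_n^{-d}\sum_{l\le n}N_l^{d-2\sigma}\le(n+1)RN_n^{-2\sigma}. \]
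For rational $\alpha<2\sigma$, apply this to the union $V_n$ of the $[w]$ of level $n$ with $\KC^Z(w)\le\alpha\log_2N_n$. A subsequence of the tails $\bigcup_{n\ge k}V_n$ is then a $\sigma$-test. It catches every $x$ with $\dim^Z(\pi(x))=\liminf_n\KC^Z(x\rs n)/\log_2N_n<\alpha$.
\end{proof}

\section{The point-to-set principle}\label{sec:pts}

Suppose that a set is null for every measure with a given decay. To obtain a test, we need open covers that are small for all these measures at once. Compactness of the class of measures does not provide such covers. We use a further property: different measures can be pasted together on coarse cylinders at a negligible cost in decay at much finer levels.

\begin{lemma}\label{lem:game}
Let $\sigma\le d/2$ and let $E\subset G$ be analytic. At least one of the following holds.
\begin{itemize}
\item[(i)] For every $k$ there is an open $U\supset E$ with $\capa_\sigma(U)\le2^{-k}$.
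\item[(ii)] There is a probability measure $\mu$ with $\mu(E)>0$ and $\|\mu\|_\tau<\infty$ for all $\tau<\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the following process. In round $k\ge1$ a player announces $\nu\rs k^2$ for some $\nu\in M_\sigma$, extending the previous announcement. Then the digit $x_k$ is drawn with probability $\nu[x\rs k]/\nu[x\rs(k-1)]$. A play is a point $\omega$ of the compact space $\Omega:=M_\sigma\times G$. The position after $k$ rounds is $\omega\rs k:=(\nu\rs k^2,x\rs k)$. Each position $p$ has finitely many successors and determines a basic clopen set $[p]\subset\Omega$.

A strategy $S$ assigns an announcement to every position. Started at $p$, it defines a probability measure $P_{S,p}$ on $[p]$. Put
\[ W_p(O):=\sup_SP_{S,p}(O)\ \text{ for open }O,\qquad W_p(A):=\inf\{W_p(O):O\supset A\text{ open}\}. \]
We omit $p$ for the initial position. Each $W_p$ is monotone, countably subadditive, and depends only on the trace of the set on $[p]$. Strategies and open covers can be chosen independently above incomparable positions. This gives
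\begin{equation}\label{eq:bellman}
W_p(A)=\max_\alpha\sum_v\Pr(v\mid p,\alpha)\,W_{p\alpha v}(A),
\end{equation}
where $\alpha$ ranges over the announcements and $v$ over the digits. For the same reason, for open $O\subset[p]$,
\begin{equation}\label{eq:stop}
W_p(A\cap O)\le W_p(O)\,\sup_{p'}W_{p'}(A).
\end{equation}
To see this, write $O$ as a disjoint union of sets $[p']$ and cover $A$ almost optimally inside each of them.

\smallskip
\emph{Step 1: for any $A\subset\Omega$ and $\eta\in(0,1)$, the set $B:=\{\omega\in A:(\forall k)\ W_{\omega\rs k}(A)\le1-\eta\}$ has $W(B)=0$.} Let $\beta:=\sup_pW_p(B)$. If $[p]$ meets $B$, then $B\cap[p]$ lies in an open $O\subset[p]$ with $W_p(O)\le1-\eta/2$. By \eqref{eq:stop}, $W_p(B)\le(1-\eta/2)\beta$. If $[p]$ misses $B$, then $W_p(B)=0$. Hence $\beta=0$.

\smallskip
\emph{Step 2: $W$ is a Choquet capacity.} It is outer regular by definition, so only continuity along increasing sequences needs proof. Let $A_i\uparrow A$ and $h(p):=\lim_iW_p(A_i)$. The maximum and the sum in \eqref{eq:bellman} are finite, so $h$ satisfies the same recursion. Thus $h(\omega\rs k)$ is a nonnegative supermartingale under every strategy. By the maximal inequality, the open set $O:=\{\omega:(\exists k)\ h(\omega\rs k)>1-\eta\}$ has $W(O)\le\lim_iW(A_i)/(1-\eta)$. By Step 1, $W(A_i\setminus O)=0$ for every $i$. Hence $W(A)\le W(O)$, and we let $\eta\to0$.

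\smallskip
\emph{Step 3: if $W(M_\sigma\times E)=0$, then} (i) \emph{holds.} Take an open $O\supset M_\sigma\times E$ with $W(O)\le2^{-k-2}$. The set $U:=\{x:M_\sigma\times\{x\}\subset O\}$ contains $E$, and it is open because $M_\sigma$ is compact. If the player always announces the same $\nu\in M_\sigma$, then $x$ has law $\nu$. So $\nu(U)\le2^{-k-2}$, and Lemma~\ref{lem:round} gives $\capa_\sigma(U)\le2^{-k}$.

\smallskip
\emph{Step 4: if $W(M_\sigma\times E)>0$, then} (ii) \emph{holds.} By Choquet's theorem \cite[Thm.\ 30.13]{Kechris}, the capacity of an analytic set is the supremum of the capacities of its compact subsets. So there is a compact $K\subset M_\sigma\times E$ with $W(K)>0$. Write $K$ as a decreasing intersection of clopen sets $O_n$. The strategies form a compact product of finite sets, and $P_S(O_n)$ depends on finitely many choices. By compactness, one strategy $S$ has $P_S(O_n)\ge W(K)$ for all $n$. The law $\mu$ of $x$ under $S$ then satisfies $\mu(E)>0$.

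Let $\ell(a)=n\ge1$, and choose $k$ with $(k-1)^2<n\le k^2$. Under $S$, the announcement in round $k$ depends only on $w=x\rs(k-1)$. Let $\nu^w\in M_\sigma$ extend it. In every play through $w$, the first $n$ digits are drawn with the conditional probabilities of $\nu^w$. Hence $\mu$ and $\nu^w$ agree on the cylinders of level $n$ inside $[w]$, and
\[ \wh\mu(a)=\sum_w\int 1_{[w]}\overline{\chi_a}\,d\nu^w . \]
The function $1_{[w]}$ is an average, with unimodular coefficients, of characters of level at most $k-1<n$. Multiplying $\chi_a$ by such a character does not change its level, so each term is at most $N_n^{-\sigma}$ in modulus. There are $N_{k-1}^d$ terms, and $\log N_{k-1}=O(n)=o(\log N_n)$. Thus $|\wh\mu(a)|\le N_n^{-\sigma+o(1)}$.
\end{proof}

The second ingredient turns a measure that merely charges $E$ into one that is carried by the rational translates of $E$.

\begin{lemma}\label{lem:translates}
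For every analytic $E\subset\R^d$, $\fdim(E+\Q^d)=\mdim(E)$.
\end{lemma}
\begin{proof}
A measure carried by $E+\Q^d$ charges some translate of $E$, which gives one inequality. For the other we work on $\T^d$. Let $\lambda$ be a probability measure with $|\lambda|_\sigma<\infty$, where $\sigma\le d/2$. Let $K$ be a compact subset of $E$ modulo $\Z^d$ with $\eta:=\lambda(K)>0$, and fix $\tau<\sigma$. Denote by $\mathcal C$ the set of measures with finite $|\cdot|_\sigma$.

\smallskip
\emph{Claim.} For all $\kappa\in\mathcal C$ and $\delta>0$ there are a measure $\alpha$ carried by $K+\Q^d$ and measures $\kappa_0,\kappa_1,\ldots\in\mathcal C$ such that $\alpha+\sum_i\kappa_i$ has the same mass as $\kappa$, and
\[ \alpha(\T^d)\ge\eta\,\kappa(\T^d),\qquad \Big|\alpha+\sum_i\kappa_i-\kappa\Big|_\tau\le\delta . \]

We may assume that $\kappa$ is a probability measure. Choose $R\ge1$ with $|\kappa|_\sigma R^{\tau-\sigma}\le\delta/3$. In any finite smooth partition of unity, some member $\varphi$ has $\varphi\lambda\ne0$ and gives $K$ at least the fraction $\eta$ of the mass of $\varphi\lambda$. Take a fine partition, normalize $\varphi\lambda$, and translate it by a rational vector to a small neighbourhood of $0$. This gives a probability measure $\nu\in\mathcal C$ and a rational translate $K'$ of $K$ with
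\[ \nu(K')\ge\eta,\qquad |\wh\nu(m)-1|\ang m^\tau\le\delta/3\quad\text{for }|m|\le R . \]
Next choose $R'>R$ with $|\nu|_\sigma (R')^{\tau-\sigma}\le\delta/3$. Choose a probability measure $\rho$ on finitely many rational points with $|\wh\rho(m)-\wh\kappa(m)|\ang m^\tau\le\delta/3$ for $|m|\le R'$. Considering separately $|m|\le R$, $R<|m|\le R'$ and $|m|>R'$, we find $|\rho*\nu-\kappa|_\tau\le\delta$.

Finally, let $(\varphi_i)$ be a smooth partition of unity on the open set $\T^d\setminus K'$, with compact supports. The measures $\alpha:=\rho*(\nu|_{K'})$ and $\kappa_i:=\rho*(\varphi_i\nu)$ add up to $\rho*\nu$. This proves the claim.

\smallskip
Index measures by finite strings $w$ of natural numbers, starting with $\kappa_\emptyset:=\lambda$. Apply the claim to $\kappa_w$ with error $\delta_w$, where $\sum_w\delta_w\le1$, to obtain $\alpha_w$ and the $\kappa_{wi}$. For every $n$, the measure
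\[ \sum_{|w|<n}\alpha_w+\sum_{|w|=n}\kappa_w \]
has mass $1$ and is within $1$ of $\lambda$ in $|\cdot|_\tau$. The second sum has mass at most $(1-\eta)^n$. Hence $\sum_w\alpha_w$ is a probability measure carried by $K+\Q^d$, with finite $|\cdot|_\tau$.
\end{proof}

\begin{theorem}[Point-to-set principle]\label{thm:pts}
For every nonempty analytic $E\subset\R^d$,
\[ \fdim(E+\Q^d)=\mdim(E)=\min_{Z\subset\N}\ \sup_{y\in E}\ \fdim^Z(y). \]
\end{theorem}
\begin{proof}
The first equality is Lemma~\ref{lem:translates}. Let $E_0$ be the image of $E$ in $\T^d$. Suppose that $|\lambda|_\sigma\le1$ and $\lambda(E_0)>0$. For any $Z$ there are countably many $\sigma$-tests relative to $Z$, so $\lambda$-almost every point passes all of them. Hence the supremum is at least $\mdim(E)$ for every $Z$.

Now let $\sigma$ be rational with $\mdim(E)<2\sigma\le d$, and apply Lemma~\ref{lem:game} to $\pi^{-1}(E_0)$. In case (ii), Proposition~\ref{prop:toT} would give a measure $\lambda$ with $\lambda(E_0)>0$ and $|\lambda|_\tau<\infty$ for some $2\tau>\mdim(E)$. This is impossible, so (i) holds. Let $Z$ code the resulting open sets for all such $\sigma$ and all $k$. Every $x\in\pi^{-1}(E_0)$ then fails a $\sigma$-test relative to $Z$ for each such $\sigma$. By Proposition~\ref{prop:digits}, $\fdim^Z(y)\le\mdim(E)$ for all $y\in E$.
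\end{proof}

\begin{corollary}
On analytic sets invariant under rational translations, the Fourier dimension satisfies the point-to-set principle and is countably stable.
\end{corollary}

The passage from $E$ to $E+\Q^d$ is the smallest possible correction. If a set function is translation invariant, countably stable and at least $\fdim$, then its value at $E$ is at least $\fdim(E+\Q^d)$. Some definability hypothesis is also needed. A Bernstein set has modified Fourier dimension $0$, yet for every $Z$ it contains a point that passes all tests relative to $Z$.

\section{The Fourier dimension along a Peano curve}\label{sec:peano}

Let $G:=G_{d,1}$ and $G':=G_{1,d}$. We mark with a prime the objects attached to $G'$. Listing the entries $t_{j,i}\in\Z/3^j$ in the lexicographic order of $(j,i)$ identifies the two groups. Level $n$ of $G$ corresponds to level $dn$ of $G'$, and $N'_{dn}=N_n^d$.

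Following Peano, define $\theta\colon G'\to G$ as follows. If the sum of the entries $t_{j',i'}$ that precede $t_{j,i}$ and have $i'\ne i$ is even, put $(\theta t)_{j,i}:=t_{j,i}$. Otherwise put $(\theta t)_{j,i}:=3^j-1-t_{j,i}$. Reflection preserves parity, so $\theta$ is an involution. It permutes the cylinders of each level. Define
\[ \gamma\colon[0,1]\to[0,1]^d,\qquad\gamma(\pi'(t)):=\pi(\theta t). \]

To see that $\gamma$ is well defined, consider two expansions of one number. They end in $(v,\max,\max,\dots)$ and $(v+1,0,0,\dots)$, with $v$ at some position $(j,i)$. All later entries are even. In a coordinate other than $i$, exactly one of the two tails is reflected, and the outputs coincide. In coordinate $i$, both or neither are reflected, and the outputs are two expansions of one number.

Thus $\gamma$ is a computable continuous surjection. It maps the intervals of level $dn$ onto the cubes of level $n$, and points off the grid have a unique preimage.

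\begin{lemma}\label{lem:theta}
Let $\tau<\sigma$. For all measures $\mu$ on $G'$ and $\nu$ on $G$,
\[ \|\theta_*\mu\|_{d\tau}\le C\|\mu\|'_\sigma,\qquad\|\theta_*\nu\|'_\tau\le C\|\nu\|_{d\sigma}. \]
\end{lemma}
\begin{proof}
Let $\chi$ be a character of level $n\ge1$ in $G$. Since $\theta$ permutes the cylinders of levels $n-1$ and $n$, the function $\chi\circ\theta$ is a combination of characters of level exactly $n$. Split it according to the $2^{dn}$ possible parity patterns of the first $dn$ entries. Up to a unimodular constant, each piece is a product over $(j,i)$ of functions of the form
\[ v\mapsto\tfrac12\big(1\pm e(v/2)\big)e(\pm av/3^j),\qquad0\le v<3^j . \]
By \eqref{eq:dirichlet}, the Fourier coefficients of such a function on $\Z/3^j$ have absolute sum at most $Cj$. Hence those of $\chi\circ\theta$ have absolute sum $N_n^{o(1)}$. Finally, a character of level $n$ in $G$ has a level $l$ in $G'$ with $N_{n-1}^d\le N'_l\le N_n^d$. Both inequalities follow.
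\end{proof}

\begin{theorem}\label{thm:peano}
The curve $\gamma$ has the following properties.
\begin{enumerate}
\item For every $t\in[0,1]$ and every $Z$, $\fdim^Z(\gamma(t))=d\,\fdim^Z(t)$.
\item For every $E\subset[0,1]$, $\hdim(\gamma(E))=d\,\hdim(E)$. If $E$ is analytic, then also
\[ \fdim(\gamma(E)+\Q^d)=d\,\fdim(E+\Q). \]
\item If $d=2$, then for every probability measure $\mu$ on $[0,1]$ and every $E\subset[0,1]$,
\[ \fdim(\gamma_*\mu)=2\fdim(\mu),\qquad\fdim(\gamma(E))=2\fdim(E). \]
In particular, $E$ is Salem if and only if $\gamma(E)$ is Salem.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:theta}, tests pull back along $\theta$ in both directions. Together with Proposition~\ref{prop:digits} this gives (1). The Fourier part of (2) follows from (1) and Theorem~\ref{thm:pts}.

The image of an interval of length at most $N_n^{-d}$ is covered by three cubes of level $n$. The preimage of a set of diameter at most $1/N_n$ is covered by $3^d$ intervals of length $N_n^{-d}$. Since $N_{n+1}/N_n=N_n^{o(1)}$, this gives the Hausdorff part of (2).

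For (3), lift $\mu$ to a measure $\tilde\mu$ on $G'$. Then $\gamma_*\mu=\pi_*\theta_*\tilde\mu$, and we apply Proposition~\ref{prop:low} to $G'$ and $G$, and Lemma~\ref{lem:theta} between them. A measure of positive Fourier dimension carried by $\gamma(E)$ vanishes on the grid, so it is the image of a measure carried by $E$. The statement on sets follows.
\end{proof}

For example, the preimage under $\gamma$ of any circle in the unit square is a Salem set of dimension $1/2$. We now show that the statement on measures fails in higher dimension, whatever map is used.

\begin{theorem}
If $d\ge3$, there is no Borel bijection $\Phi\colon[0,1]\to[0,1]^d$ such that $\fdim(\Phi_*\mu)=d\,\fdim(\mu)$ for every probability measure $\mu$.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ exists. On the line, restriction to an interval $I$ does not lower the Fourier dimension of a measure. Indeed, $\wh{1_I}(t)=O((1+|t|)^{-1})$, so convolving with it loses only a logarithm for exponents $\sigma\le1/2$. Consequently, restriction to $B:=\Phi(I)$ does not lower the Fourier dimension of any measure on the cube that charges $B$.

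Let $\varphi$ be a smooth probability density that is positive exactly on $(0,1)^d$. Its pullback has no atoms, so we can choose $I$ such that $f:=1_B\varphi$ has integral $1/2$. Then $\wh f(k)=O(|k|^{-d/2+\varepsilon})$ for every $\varepsilon>0$.

Let $X$ be the Banach space of continuous functions $g$ on $\T^d$ for which $\|g\|_\infty+|g|_{1/2}$ is finite. If $g\in X$ is real and $c>\|g\|_\infty$, then $(c+g)\varphi$ has Fourier dimension at least $1$, and hence so has $(c+g)f$. By linearity and the uniform boundedness principle,
\[ |\wh{gf}(m)|\le C_\varepsilon\ang m^{-1/2+\varepsilon}\|g\|_X\qquad(g\in X,\ m\in\Z^d). \]
Given an integer $R\ge1$, take $|m|=2R^{2d}$ and
\[ g(y):=|m|^{-1/2}\sum_{|k|\le R}u_k\,e((m-k)\cdot y), \]
where $|u_k|=1$ and $u_k\wh f(k)=|\wh f(k)|$. Then $\|g\|_X\le C$, and we obtain $\sum_{|k|\le R}|\wh f(k)|\le C_\varepsilon R^{2d\varepsilon}$.

Combining the two estimates on $\wh f$ over dyadic annuli gives $\sum_k|\wh f(k)|^2\ang k^{4/3}<\infty$, because $4/3<d/2$. So on almost every line parallel to an axis, $f$ belongs to the Sobolev space $H^{2/3}$ and agrees almost everywhere with a continuous function. On such a line $1_B=f/\varphi$ is almost everywhere constant. By Fubini's theorem, $B$ is null or conull in the cube. This contradicts $\int f=1/2$.
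\end{proof}

\section{Extracting Fourier dimension}\label{sec:extraction}

In this section $G:=G_{1,1}$, so that $b_j=3^j$. Define $u\colon G\to G$ by $u_j(x):=x_{j^2}\bmod b_j$. These sparse digits are almost uniformly distributed under any measure with decay. We use them to mask the digits of $x$, which are inserted at a slow rate.

\begin{lemma}\label{lem:extract}
There is a computable injection $\Theta\colon G\to G$, with computable inverse on its range, such that the following holds for all $\sigma>0$ and $\tau<1/2$. For every measure $\mu$ on $G$, the measure $u_*\mu$ has density at most $C\|\mu\|_\sigma$, and $\|\Theta_*\mu\|_\tau\le C\|\mu\|_\sigma$.
\end{lemma}
\begin{proof}
Consider the pair $(x\rs i,u(x))$, which takes values in a product group. A character of this group whose $u$-part has level $j$, with $j^2>i$, pulls back to a character of $G$ of level exactly $j^2$. There are at most $N_iN_j$ such characters, and at most $N_i^2$ characters have $j^2\le i$. Hence the Fourier coefficients of the image of $\mu$ under this pair have absolute sum at most
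\begin{equation}\label{eq:wiener}
\|\mu\|_\sigma\Big(N_i^2+N_i\sum_jN_jN_{j^2}^{-\sigma}\Big)\le C\|\mu\|_\sigma N_i^2 .
\end{equation}
The case $i=0$ proves the claim on $u_*\mu$.

Put $c_0:=0$ and $c_i:=(i+1)!$ for $i\ge1$. For $c_{i-1}<j<c_i$ choose $f_j\colon\Z/b_j\to\Z/b_{c_i}$ such that
\begin{equation}\label{eq:flat}
\Big|\frac1{b_j}\sum_{v\in\Z/b_j}e\Big(\frac{rf_j(v)}{b_{c_i}}-\frac{r'v}{b_j}\Big)\Big|<4\sqrt{c_i/b_j}\qquad\text{for all }r\not\equiv0\ (\mathrm{mod}\ b_{c_i})\text{ and all }r'.
\end{equation}
By Hoeffding's inequality, a uniformly random $f_j$ violates \eqref{eq:flat} for a given pair $(r,r')$ with probability at most $4e^{-4c_i}$. There are at most $9^{c_i}$ pairs, and $4e^{-4c_i}9^{c_i}<1$. So $f_j$ exists and can be found by search.

Define $y=\Theta(x)$ by
\[ y_j:=u_j\quad(c_{i-1}<j<c_i),\qquad y_{c_i}:=x_i+\sum_{c_{i-1}<j<c_i}f_j(u_j)\bmod b_{c_i}. \]
Since $b_i\le b_{c_i}$, each $x_i$ can be computed from $y$. It remains to estimate $\int\chi_a\circ\Theta\,d\mu$ when $\ell(a)=n\ge1$.

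Suppose first that $c_i<n<c_{i+1}$. Then $\chi_a\circ\Theta$ is $e(a_nu_n/b_n)$ times a unimodular function of $x\rs i$ and $u\rs(n-1)$. It expands into at most $N_n^2$ characters of $G$ of level $n^2$, with coefficients bounded by $1$. The integral is therefore at most $\|\mu\|_\sigma N_n^2N_{n^2}^{-\sigma}\le C\|\mu\|_\sigma N_n^{-1/2}$.

Suppose now that $n=c_i$. Then $\chi_a\circ\Theta$ is a unimodular function of $x\rs i$ and $u\rs c_{i-1}$, multiplied by
\[ \prod_{c_{i-1}<j<n}e\big(a_ju_j/b_j+a_nf_j(u_j)/b_n\big). \]
As a function of the pair $(x\rs i,u)$, by \eqref{eq:flat} it has Fourier coefficients at most
\[ (16n)^{n/2}\big(N_{c_{i-1}}/N_{n-1}\big)^{1/2}\le N_n^{-1/2+o(1)}, \]
because $c_{i-1}/c_i\to0$. By \eqref{eq:wiener} and $N_i^2=N_n^{o(1)}$, the integral is at most $\|\mu\|_\sigma N_n^{-1/2+o(1)}$.
\end{proof}

\begin{theorem}\label{thm:extract}
Let $y\in\R^d$ and $\fdim^Z(y)>0$. Then $y$ computes a real that is Martin-L\"of random relative to $Z$, and there is $y'\equiv_Ty$ with $\fdim^Z(y')=d$. Neither reduction uses $Z$.
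\end{theorem}
\begin{proof}
Write $y$ modulo $\Z^d$ as $\gamma(\pi(x))$ with $x\in G$. By Theorem~\ref{thm:peano}(1) and Proposition~\ref{prop:digits}, $\fdim^Z(x)>0$. So $x$ passes every $\sigma$-test relative to $Z$, for some $\sigma>0$. Points of positive dimension lie off the grid, and therefore $x\equiv_Ty$.

By Lemma~\ref{lem:extract}, a Martin-L\"of test for Haar measure pulls back along $u$ to a $\sigma$-test. Hence $\pi(u(x))$ is random relative to $Z$. Likewise, for $\tau<1/2$, every $\tau$-test pulls back along $\Theta$ to a $\sigma$-test, so $\fdim^Z(\Theta x)=1$. The point $y':=\gamma(\pi(\Theta x))$ has dimension $d$ and is Turing equivalent to $\Theta x$, hence to $y$.
\end{proof}

In particular, every point computed by the real of Greenberg and Miller \cite{GM} has effective Fourier dimension $0$, although that real has effective Hausdorff dimension $1$. The point-to-set principle turns Theorem~\ref{thm:extract} into a classical statement.

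\begin{corollary}
If $E\subset\R^d$ is closed under Turing equivalence, then $\fdim(E)\in\{0,d\}$.
\end{corollary}
\begin{proof}
If $\fdim(E)>0$, there is a compact $K\subset E$ with $\mdim(K)>0$. Its closure $E'\subset E$ under Turing equivalence is analytic and invariant under rational translations. By Theorem~\ref{thm:pts}, for every $Z$ the set $K$ contains a point with $\fdim^Z>0$. By Theorem~\ref{thm:extract}, $E'$ contains a point with $\fdim^Z=d$. A second application of Theorem~\ref{thm:pts} gives $\fdim(E')=d$.
\end{proof}

\section{The effective complexity of closed sets in higher dimension}\label{sec:complexity}

As in \cite{MV}, $\mathbf K(X)$ and $\mathbf F(X)$ denote the hyperspaces of compact and closed subsets of $X$ with the full representation. In $\mathbf K_U(X)$, a compact set is given only by an enumeration of open balls exhausting its complement. We return to the notation of Section~\ref{sec:peano}.

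\begin{proposition}\label{prop:sharp}
There is a computable procedure that, from a name of $K\in\mathbf K_U([0,1])$, produces a name of a set $K^\sharp\in\mathbf K([0,1]^d)$ with
\[ d\,\fdim(K)\le\fdim(K^\sharp)\le\hdim(K^\sharp)\le d\,\hdim(K). \]
In particular, if $K$ is Salem of dimension $s$, then $K^\sharp$ is Salem of dimension $ds$.
\end{proposition}
\begin{proof}
Let $K_1:=\pi\big(\theta((\pi')^{-1}K)+H\big)$. An interval of length at most $N_n^{-d}$ gives rise in this way to at most $3^{dn+1}=N_n^{o(1)}$ cubes of level $n$. Hence $\hdim(K_1)\le d\,\hdim(K)$.

Let $\mu$ be a probability measure on $K$ and let $0<2\tau<\fdim(\mu)$. Lift $\mu$ to $G'$ and apply Proposition~\ref{prop:low}, Lemma~\ref{lem:theta} and Proposition~\ref{prop:toT}, each with a small loss in the exponent. We obtain a nonzero measure $\lambda$ on $\T^d$, supported in $K_1$ modulo $\Z^d$, with $|\lambda|_{d\tau}<\infty$. It vanishes on the grid. Multiplying it by a smooth function that is positive exactly on $(0,1)^d$, we get $\fdim(K_1)\ge2d\tau$ by (F1).

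From the name of $K$ we can compute a decreasing sequence of sets $C_n$ with $\bigcap_nC_n=K_1$, where $C_0=[0,1]^d$ and $C_n$ is a finite union of cubes of level $n$. Let $F_n$ be the set of vertices of these cubes, and put $K^\sharp:=K_1\cup\bigcup_nF_n$. This set is compact and differs from $K_1$ by a countable set. It is within $1/N_n$ of $F_0\cup\dots\cup F_n$ in the Hausdorff distance, so we obtain a full name for it.
\end{proof}

The next theorem was proved in \cite[Thm.\ 6.11]{MV} for $p\ge d-1$ and $r>d-1$.

\begin{theorem}
Let $X$ be $[0,1]^d$ or $\R^d$, and let $p\in[0,d)$ and $r\in(0,d]$ be computable. In $\mathbf K(X)$ and in $\mathbf F(X)$, the conditions $\hdim(A)>p$ and $\fdim(A)>p$ are $\Sigma^0_2$-complete, and the conditions $\hdim(A)\ge r$ and $\fdim(A)\ge r$ are $\Pi^0_3$-complete.
\end{theorem}
\begin{proof}
The upper bounds are \cite[Lem.\ 6.9 and Prop.\ 6.10]{MV}. By \cite[Lem.\ 6.5 and Thm.\ 6.7]{MV}, there are computable maps $f$ and $F$ whose values are Salem sets in $\mathbf K([0,1])$, with the following properties. The set $f(x)$ has dimension $1$ if $x$ belongs to a fixed $\Sigma^0_2$-complete set, and dimension $0$ otherwise. The set $F(x)$ has dimension at least $r/d$ exactly when $x$ belongs to a fixed $\Pi^0_3$-complete set. Applying Proposition~\ref{prop:sharp} to the computed names, the maps $x\mapsto f(x)^\sharp$ and $x\mapsto F(x)^\sharp$ are the required reductions.
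\end{proof}

\end{document}
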